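\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theodef}[theo]{Theorem-Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sm}{(\mathcal{S}_{-1})}

\title{A short proof of the It\^o formulas\\
for multifractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebovits and L\'evy V\'ehel built a white noise integral with respect to
multifractional Brownian motion (mBm). They proved It\^o formulas for it, for
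functions with sub-exponential growth and for tempered distributions, and
deduced a Tanaka formula.

We give a short, self-contained proof of these results, including the existence
of multifractional white noise. The whole argument takes place in one Hilbert
space of Hida distributions. In that space mBm is a $C^1$ curve, and the chaos
expansion of a functional of mBm converges geometrically. The It\^o formula is
then the product rule applied to each term. No $S$-transform computation,
characterization theorem, approximation of the functional or pointwise estimate
of Hermite functions is needed.
\end{abstract}

\section{Background and Motivations}

Fractional Brownian motion (fBm) has a single parameter $H\in(0,1)$, which fixes
both the roughness of its paths and the decay of its correlations.
Multifractional Brownian motion (mBm) \cite{PL,BJR} separates these two features
by letting $H$ vary with time. Throughout, $h:\R\to(0,1)$ is a $C^1$ function and
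$B_t=B^{(h)}(t)$ is the normalized mBm with parameter $h$. It is a centered
Gaussian process with variance
\[
 v(t)=\sigma(t)^2=|t|^{2h(t)}.
\]

In general $B$ is not a semimartingale. Extending the white noise calculus for
fBm of \cite{EH,Ben1,Ben2}, Lebovits and L\'evy V\'ehel \cite{LLV} showed that
$B$ has a derivative $W$ among Hida distributions, and they defined
$\int Y_t\,dB_t$ as $\int Y_t\diamond W_t\,dt$. Their main result is the It\^o
formula
\begin{multline}\label{ito}
 F(b,B_b)-F(a,B_a)=\int_a^b\partial_tF(t,B_t)\,dt
 +\int_a^b\partial_xF(t,B_t)\,dB_t\\
 +\frac12\int_a^b v'(t)\,\partial_x^2F(t,B_t)\,dt .
\end{multline}
They prove it for $a=0$ and $C^{1,2}$ functions with sub-exponential growth
\cite[Theorem 6.9]{LLV}. They also prove it for $a>0$ and tempered distributions
\cite[Theorem 6.1]{LLV}, and for $a=0$ and a class of non-smooth functions that
contains $|x-c|$ \cite[Theorem 6.6]{LLV}. We reprove all three statements at full
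strength, as Theorems \ref{main}, \ref{dist} and \ref{rough} respectively, and we
reprove the existence of $W$.

In \cite{LLV}, $W$ is obtained from a study of the operators $M_H$ and
$\partial M_H/\partial H$ and from uniform bounds on their action on Hermite
functions. Formula \eqref{ito} is then checked on $S$-transforms, by the method
of Kubo \cite{Kubo} and Bender \cite{Ben1,Ben2}. Characterization theorems are
used to turn bounds on $S$-transforms into the existence of integrals and limits,
and distributions require a further norm estimate from \cite{Ben1}. Lebovits
\cite{Leb} has extended the white noise approach to a large class of Gaussian
processes. Bender, Lebovits and L\'evy V\'ehel \cite{BLLV} deduce an It\^o formula
for mBm from the one for fBm. There are also very general It\^o formulas for
integrals defined by duality, against Wick exponentials \cite{Ben3} or against
polynomial functionals \cite{CN,LN,SV}. To reach the statements above from those
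formulas, one must still construct $W$, show that the Wick integrals exist, and
treat distributions.

We work directly with chaos expansions in the Hilbert space $\Sm$, and use three
facts.
\begin{enumerate}
\item The curve $t\mapsto B_t$ is $C^1$ in $\Sm$. This is dominated convergence
in the Fourier domain.
\item A functional of $B_t$ is a series
$\sum_n\alpha_n(t)B_t^{\diamond n}/n!$, and differentiation in $x$ shifts the
sequence $(\alpha_n)$. In $\Sm$ the $n$-th term carries a factor $2^{-n}$, which
absorbs the cost of any number of shifts.
\item Each term obeys the product rule, and this rule is already the component
of order $n$ of \eqref{ito}.
\end{enumerate}
One estimate (Lemma \ref{bound}) and one differentiation (equation
\eqref{leibniz}) thus give both the existence of the integrals and the formula,
for functions and distributions alike.

The ingredients are classical. As in the proofs cited above, the second order
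term comes from the heat equation. Testing an It\^o formula against Hermite
polynomials, as in \cite{CN,LN}, is the dual form of the third fact. The series
in the second fact is the usual definition of a generalized functional
\cite{Kuo,Ben1}, and the bound $\|A^{-1}\|=1/2$ is used to sum such a series in a
step of the proof of \cite[Theorem 6.6]{LLV}. Wick integrals of continuous curves
in a Hilbert space of distributions appear in \cite{AAL}, and a combination of
the heat semigroup with the ordinary chain rule for Wick products appears in
\cite{Lan}. Our contribution is to show that the three facts suffice, so that the
rest of the apparatus can be dropped. The conclusions also become slightly
stronger. All integrals are Bochner integrals in $\Sm$, whatever the order of the
distribution, and $h'$ need not be bounded.

Section \ref{white} lists the textbook facts that we use. Section \ref{integral}
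constructs $W$ and proves the estimate. Section \ref{formulas} contains the It\^o
formulas and Section \ref{tanaka} the Tanaka formula. No result of \cite{LLV} is
used in the proofs.

\section{White noise theory}\label{white}

The material of this section can be found in \cite{Kuo,Jan}. The letter $C$
denotes a constant that may change from line to line, and $Z$ is a standard
Gaussian variable.

\subsection{The space $\Sm$ and the Wick product}

Let $|\cdot|_0$ be the norm of $L^2(\R)$. The operator $A=-d^2/dx^2+x^2+1$ has
the Hermite functions $(e_k)_{k\ge0}$ as an orthonormal eigenbasis, with
eigenvalues $2k+2$. For $p\in\mathbb Z$, let $\sS_p\subset\sS'(\R)$ be the Hilbert
space with norm $|u|_p=|A^pu|_0$. Then $\sS_{-p}$ is the dual of $\sS_p$, and
\begin{equation}\label{half}
 |u|_{-1}\le\tfrac12|u|_0,\qquad u\in L^2(\R).
\end{equation}

Let $(L^2)$, with norm $\|\cdot\|_0$, be the space of square integrable
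functionals of white noise, and let $I_n$ be the multiple Wiener integral of
order $n$. The Hilbert space $\Sm$ consists of the series $\Phi=\sum_nI_n(f_n)$,
with $f_n$ symmetric in $\sS_{-1}^{\otimes n}$, such that
\[
 \|\Phi\|_{-1}^2:=\sum_{n\ge0}n!\,\big|(A^{-1})^{\otimes n}f_n\big|_0^2<\infty .
\]
Write $(\cS)$ for the space of stochastic test functions and $(\cS)^*$ for the
space of Hida distributions. The inclusions $(L^2)\subset\Sm\subset(\cS)^*$ are
continuous. Hence a Bochner integral in $(L^2)$ or in $\Sm$ is also a Pettis
integral in $(\cS)^*$, with the same value.

The Wick product is the Cauchy product of chaos expansions, with
$I_n(f)\diamond I_m(g)=I_{n+m}(f\widehat\otimes g)$. (This is equivalent to the
definition by products of $S$-transforms.) Since symmetrization is a contraction,
\begin{equation}\label{wick}
 \|I_1(u)^{\diamond n}\|_{-1}=\sqrt{n!}\,|u|_{-1}^n,\qquad
 \|I_n(f)\diamond I_1(u)\|_{-1}\le\sqrt{n+1}\,\|I_n(f)\|_{-1}\,|u|_{-1}.
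\end{equation}

\subsection{Hermite expansions}

Let $\gamma_v$ be the centered Gaussian density with variance $v=\sigma^2>0$. It
satisfies $\partial_v\gamma_v=\frac12\gamma_v''$. Let $H_n$ be the monic Hermite
polynomials, so that $(H_n/\sqrt{n!})_{n\ge0}$ is an orthonormal basis of
$L^2(\gamma_1(x)dx)$. If $X=I_1(g)$ with $|g|_0=\sigma$, then
\[
 X^{\diamond n}=\sigma^nH_n(X/\sigma),\qquad
 (-1)^n\gamma_v^{(n)}(x)=\sigma^{-n}H_n(x/\sigma)\gamma_v(x).
\]
Suppose that $f(X)\in(L^2)$, and put
\begin{equation}\label{alpha}
 \alpha_n=(-1)^n\int_\R f(x)\,\gamma_v^{(n)}(x)\,dx
 =\sigma^{-n}\,\E\big[f(X)H_n(X/\sigma)\big].
\end{equation}
Expansion in the above basis and the Cauchy--Schwarz inequality give
\begin{equation}\label{hermite}
 f(X)=\sum_{n\ge0}\frac{\alpha_n}{n!}\,X^{\diamond n},\qquad
 |\alpha_n|\le\sqrt{n!}\,\sigma^{-n}\|f(X)\|_0 .
\end{equation}

\section{Stochastic integral with respect to mBm}\label{integral}

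\subsection{Multifractional white noise}

Put $\widehat u(\xi)=\int e^{-ix\xi}u(x)\,dx$. For $H\in(0,1)$, let $M_H$ be the
Fourier multiplier with symbol
\[
 m_H(\xi)=\frac{\sqrt{2\pi}}{c_H}\,|\xi|^{1/2-H},\qquad
 c_H^2=\frac{2\pi}{\Gamma(2H+1)\sin\pi H}.
\]
Normalized mBm is the process $B_t=I_1(g_t)$, where
$g_t=M_{h(t)}\mathbf 1_{[0,t]}$, that is,
\[
 \widehat{g_t}(\xi)=m_{h(t)}(\xi)\int_0^te^{-is\xi}\,ds .
\]
The constant $c_H$ is the one for which $|g_t|_0^2=v(t)$.

\begin{theodef}\label{noise}
The map $t\mapsto g_t$ is $C^1$ from $\R$ to $\sS_{-1}$. Hence $t\mapsto B_t$ is
$C^1$ from $\R$ to $\Sm$. Its derivative $W_t=I_1(g_t')$ is called
multifractional white noise.
\end{theodef}

\begin{proof}
For $\eta\in\sS(\R)$ we have
$|\eta|_0^2+|\eta'|_0^2\le\langle A\eta,\eta\rangle\le|\eta|_1^2$. By Plancherel's
theorem and duality,
\begin{equation}\label{sobolev}
 |u|_{-1}^2\le\frac1{2\pi}\int_\R\frac{|\widehat u(\xi)|^2}{1+\xi^2}\,d\xi .
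\end{equation}
For $\xi\ne0$, the function $t\mapsto\widehat{g_t}(\xi)$ is $C^1$, and, with
$H=h(t)$,
\begin{equation}\label{deriv}
 \partial_t\widehat{g_t}(\xi)=m_H(\xi)\,e^{-it\xi}
 -h'(t)\Big(\frac{c_H'}{c_H}+\ln|\xi|\Big)m_H(\xi)\int_0^te^{-is\xi}\,ds .
\end{equation}
Let $t$ range over a compact interval, and let $\theta<1/2$ be the maximum of
$|h-1/2|$ on it. Then $\widehat{g_t}(\xi)$ and $\partial_t\widehat{g_t}(\xi)$ are
bounded by $C(1+|\ln|\xi||)(|\xi|^\theta+|\xi|^{-\theta})$. Since $2\theta<1$,
this bound belongs to $L^2(d\xi/(1+\xi^2))$. By dominated convergence,
$t\mapsto\widehat{g_t}$ is $C^1$ with values in that space, and \eqref{sobolev}
concludes the proof.
\end{proof}

\begin{rem}
This is the process of \cite[Theorem-Definition 5.1]{LLV}. Indeed, the
coefficient of $I_1(e_k)$ in $W_t$ is
$\frac d{dt}\langle g_t,e_k\rangle=\frac d{dt}\int_0^t(M_{h(t)}e_k)(s)\,ds$. The
two terms of \eqref{deriv} give its decomposition into a fractional white noise
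and a derivative in the $H$ direction.
\end{rem}

\begin{defi}[\cite{LLV}]
If $t\mapsto Y_t\diamond W_t$ is Pettis integrable on $[a,b]$ in $(\cS)^*$, set
$\int_a^bY_t\,dB_t=\int_a^bY_t\diamond W_t\,dt$.
\end{defi}

\subsection{Generalized functionals of mBm}

Fix $t>0$, and write $v$ and $\sigma$ for $v(t)$ and $\sigma(t)$. For a tempered
distribution $F$, the definition of $F(B_t)$ in
\cite[Theorem-Definition 5.2]{LLV} reads, in our notation,
\[
 F(B_t)=\sum_{n\ge0}\frac{(-1)^n}{n!}\,
 \langle F,\gamma_v^{(n)}\rangle\,B_t^{\diamond n}.
\]
Suppose that $F=f^{(k)}$ is a distributional derivative of a function $f$ of
polynomial growth, and let $\alpha_n$ be given by \eqref{alpha}. The definition
becomes
\begin{equation}\label{shift}
 f^{(k)}(B_t)=\sum_{n\ge0}\Phi_n,\qquad
 \Phi_n=\frac{\alpha_{n+k}}{n!}\,B_t^{\diamond n}.
\end{equation}
We take \eqref{shift} as the meaning of $f^{(k)}(B_t)$ for every Borel function
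$f$ with $f(B_t)\in(L^2)$. If $f$ is $C^k$ and $f,\dots,f^{(k)}$ are
$O(e^{\lambda x^2})$ with $4\lambda v<1$, this is the usual random variable
$f^{(k)}(B_t)$, by integration by parts in \eqref{alpha} and by \eqref{hermite}.

\begin{lem}\label{bound}
Let $N=\|f(B_t)\|_0<\infty$ and $\rho=|g_t|_{-1}/\sigma$. Then $\rho\le1/2$, and
\begin{equation}\label{term}
 \|\Phi_n\|_{-1}\le\sqrt{k!\,(n+1)^k}\;\rho^n\sigma^{-k}N,\qquad
 \|\Phi_n\diamond W_t\|_{-1}\le\sqrt{n+1}\,\|\Phi_n\|_{-1}\|W_t\|_{-1}.
\end{equation}
Consequently $f^{(k)}(B_t)$ and $f^{(k)}(B_t)\diamond W_t$ belong to $\Sm$, and,
with $C_k$ depending only on $k$,
\begin{equation}\label{sums}
 \|f^{(k)}(B_t)\diamond W_t\|_{-1}\le C_k\,\sigma^{-k}N\,\|W_t\|_{-1},\qquad
 \|f^{(k)}(B_t)-\alpha_k\|_{-1}\le C_k\,\rho\,\sigma^{-k}N .
\end{equation}
\end{lem}

\begin{proof}
The bound on $\rho$ is \eqref{half}. By \eqref{wick} and \eqref{hermite},
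\[
 \|\Phi_n\|_{-1}=\frac{|\alpha_{n+k}|}{\sqrt{n!}}\,|g_t|_{-1}^n
 \le\sqrt{\frac{(n+k)!}{n!}}\;\rho^n\sigma^{-k}N,
\]
and $(n+k)!/n!\le k!\,(n+1)^k$. The second bound in \eqref{term} is \eqref{wick}.
Summing over $n\ge0$ and over $n\ge1$ respectively gives the two bounds in
\eqref{sums}.
\end{proof}

\section{It\^o Formulas}\label{formulas}

Let $J\subset[0,\infty)$ be a compact interval and $v^*=\max_Jv$. We say that a
function $u$ on $J\times\R$ has \emph{sub-exponential growth} if
\[
 |u(t,x)|\le Ce^{\lambda x^2}\quad\text{on }J\times\R,
 \qquad\text{for some }0\le\lambda<\frac1{4v^*}.
\]
Since $B_t$ has the law of $\sigma(t)Z$, such a function satisfies
\begin{equation}\label{L2}
 \sup_{t\in J}\|u(t,B_t)\|_0^2\le C^2\,\E\big[e^{2\lambda v^*Z^2}\big]<\infty .
\end{equation}

\subsection{It\^o formula for generalized functionals on $[a,b]$, $0<a<b$}

\begin{prop}\label{key}
Let $0<a<b$ and let $f:[a,b]\times\R\to\R$ be Borel in $x$ and $C^1$ in $t$.
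Assume that $f$ and $\partial_tf$ have sub-exponential growth. Let $k\in\N$ and
$F=\partial_x^kf$, so that $\partial_tF=\partial_x^k\partial_tf$. Then the three
integrands in \eqref{ito} are continuous from $[a,b]$ to $\Sm$, and \eqref{ito}
holds in $\Sm$.
\end{prop}

\begin{proof}
Let $\alpha_n(t)$ and $\beta_n(t)$ be the coefficients \eqref{alpha} of
$f(t,\cdot)$ and $\partial_tf(t,\cdot)$, for the variance $v(t)$. On $[a,b]$ we
have $|\gamma_{v(t)}^{(n)}(x)|\le C_n(1+|x|)^ne^{-x^2/(2v^*)}$. So these
coefficients are continuous, and we may differentiate $\alpha_n$ under the
integral sign. The heat equation gives
\begin{equation}\label{heat}
 \alpha_n'=\beta_n+\tfrac12v'\alpha_{n+2}.
\end{equation}
By Theorem \ref{noise} and \eqref{wick}, $t\mapsto B_t^{\diamond n}$ is $C^1$ in
$\Sm$, with derivative $nB_t^{\diamond(n-1)}\diamond W_t$. The product rule
therefore gives
\begin{equation}\label{leibniz}
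 \frac d{dt}\Big(\frac{\alpha_{n+k}}{n!}B_t^{\diamond n}\Big)
 =\frac{\beta_{n+k}}{n!}B_t^{\diamond n}
 +\frac{\alpha_{n+k}}{(n-1)!}B_t^{\diamond(n-1)}\diamond W_t
 +\frac{v'}2\,\frac{\alpha_{n+k+2}}{n!}B_t^{\diamond n},
\end{equation}
where the middle term is absent for $n=0$. By \eqref{shift}, the three terms on
the right are the components of order $n$ of $\partial_tF(t,B_t)$, of
$\partial_xF(t,B_t)\diamond W_t$ and of $\frac12v'(t)\partial_x^2F(t,B_t)$. They
are continuous in $t$. By \eqref{term} and \eqref{L2}, their norms are at most
$C(n+1)^{k+1}2^{-n}$, uniformly on $[a,b]$. Integrate \eqref{leibniz} over
$[a,b]$ and sum over $n$.
\end{proof}

\begin{theo}\label{dist}
Let $p\in\N$, $0<a<b$ and $F\in C^1([a,b],\sS_{-p})$. Then \eqref{ito} holds in
$\Sm$, and hence in $(\cS)^*$.
\end{theo}

\begin{proof}
It suffices to write $F$ as in Proposition \ref{key}. We have $F(t)=A^pG_t$ with
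$G\in C^1([a,b],L^2(\R))$. Moving derivatives to the left, we get
$A^pu=\sum_{j=0}^{2p}(q_ju)^{(j)}$ for some polynomials $q_j$. Put
\[
 f(t,x)=\sum_{j=0}^{2p}\int_0^x\frac{(x-y)^{2p-j}}{(2p-j)!}\,q_j(y)\,G_t(y)\,dy .
\]
By the Cauchy--Schwarz inequality, $f$ is $C^1$ in $t$, and $f$ and $\partial_tf$
have polynomial growth in $x$, uniformly in $t$. The $j$-th term is a primitive
of order $2p+1-j$ of $q_jG_t$. Hence $\partial_x^{2p+1}f=F$, and likewise
$\partial_x^{2p+1}\partial_tf=\partial_tF$.
\end{proof}

\begin{rem}
The continuity assumptions on $\partial_xF$ and $\partial_x^2F$ in
\cite[Theorem 6.1]{LLV} are not needed.
\end{rem}

\subsection{It\^o formula in $(L^2)$}

To let $a$ tend to $0$, we use the identity
\begin{equation}\label{var}
 v'(t)=\frac{2v(t)}t\,\big(h(t)+t\,h'(t)\ln t\big).
\end{equation}
The last factor tends to $h(0)\in(0,1)$ as $t\to0$. Thus $|v'(t)|\le Cv(t)/t$ on
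$(0,T]$, the function $v$ is increasing near $0$, and both $v'$ and $1/\sigma$
are integrable on $(0,T]$.

\subsubsection{$C^{1,2}$ functions with sub-exponential growth}

This is the main theorem.

\begin{theo}\label{main}
Let $T>0$ and $f\in C^{1,2}([0,T]\times\R)$. Assume that $f$, $\partial_tf$,
$\partial_xf$ and $\partial_x^2f$ are bounded in absolute value by
$Ce^{\lambda x^2}$, where $\lambda<\big(4\max_{[0,T]}t^{2h(t)}\big)^{-1}$. Then
\begin{multline*}
 f(T,B_T)=f(0,0)+\int_0^T\partial_tf(t,B_t)\,dt
 +\int_0^T\partial_xf(t,B_t)\,dB_t\\
 +\frac12\int_0^Tv'(t)\,\partial_x^2f(t,B_t)\,dt,
\end{multline*}
and every term belongs to $(L^2)$.
\end{theo}

\begin{proof}
We may take $\lambda\ge0$. Proposition \ref{key} with $k=0$ gives \eqref{ito} on
$[a,T]$ for every $a\in(0,T)$. By \eqref{L2}, the random variables
$\partial_tf(t,B_t)$, $\partial_xf(t,B_t)$ and $\partial_x^2f(t,B_t)$ are bounded
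in $(L^2)$. By \eqref{sums}, applied to $\partial_xf(t,\cdot)$ with $k=0$, the
process $\partial_xf(t,B_t)\diamond W_t$ is bounded in $\Sm$. As $v'$ is
integrable, the three integrands are Bochner integrable on $(0,T]$ in $\Sm$.
Moreover
\[
 \|f(a,B_a)-f(0,0)\|_0^2=\E\big[|f(a,\sigma(a)Z)-f(0,0)|^2\big]
 \xrightarrow[a\to0]{}0
\]
by dominated convergence, with the bound used in \eqref{L2}. Letting $a\to0$
proves the formula in $\Sm$.

The first and third integrands have integrable $(L^2)$ norms. They are measurable
in the separable space $(L^2)$, because their pairings with the dense subspace
$(\cS)$ are continuous on $(0,T]$. So their integrals belong to $(L^2)$, and by
difference so does the stochastic integral.
\end{proof}

\subsubsection{Non-smooth functions with polynomial growth}

\begin{theo}\label{rough}
Let $F:\R\to\R$ be a Borel function of polynomial growth that is continuous at
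$0$. Assume that its distributional derivative $F'$ is locally integrable. Then,
for $T>0$,
\begin{equation}\label{itorough}
 F(B_T)-F(0)=\int_0^TF'(B_t)\,dB_t+\frac12\int_0^Tv'(t)\,F''(B_t)\,dt .
\end{equation}
Both integrals are Bochner integrals in $\Sm$, and both sides belong to $(L^2)$.
\end{theo}

\begin{proof}
Proposition \ref{key} applies to $f=F$ on $[a,T]$. As above, $F(B_t)$ is bounded
in $(L^2)$ and $F(B_a)\to F(0)$ in $(L^2)$. So we only have to show that the norms
of the two integrands are integrable at $0$.

Since $g_0=0$, Theorem \ref{noise} gives $|g_t|_{-1}\le Ct$, that is,
$\rho\le Ct/\sigma$. Hence \eqref{sums} and \eqref{var} yield the integrable
bounds
\[
 \|F'(B_t)\diamond W_t\|_{-1}\le\frac C\sigma,\qquad
 |v'|\,\|F''(B_t)-\alpha_2\|_{-1}
 \le C\,\frac{\sigma^2}t\cdot\frac t\sigma\cdot\frac1{\sigma^2}=\frac C\sigma .
\]
There remains the scalar function $\frac12v'\alpha_2$. By \eqref{heat}, it is the
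derivative of $\alpha_0(t)=\E[F(\sigma(t)Z)]$. It is linear in $F$, so a smooth
cutoff reduces the question to two cases.

\emph{$F$ vanishes on $[-1,1]$.} For $|x|\ge1$ and $v\le1$ we have
$|\gamma_v''(x)|\le Ce^{-x^2/4}$. Thus $\alpha_2$ is bounded near $t=0$, and
$v'\alpha_2$ is integrable.

\emph{$F$ has compact support.} Then $F'\in L^1(\R)$. After changing $F$ on a null
set, which does not affect $\alpha_0$, we may assume that $F$ is absolutely
continuous. Choose $\delta>0$ such that $\sigma$ increases on $(0,\delta]$. For
each $z$, the variation of $t\mapsto F(\sigma(t)z)$ on $(0,\delta]$ is at most
$\|F'\|_{L^1}$. Averaging over $z$ gives
$\int_0^\delta|\alpha_0'(t)|\,dt\le\|F'\|_{L^1}$.
\end{proof}

\begin{rem}
As in \cite{LLV}, it is the sum on the right of \eqref{itorough} that is asserted
to lie in $(L^2)$, not each integral. The assumption on $F'$ was used only for the
scalar term. Without it, the proof shows that \eqref{itorough} holds with Bochner
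integrals if and only if $t\mapsto\E[F(B_t)]$ has bounded variation near $0$.
\end{rem}

\section{Tanaka formula}\label{tanaka}

\begin{theo}
For $c\in\R$ and $T>0$, both sides of the following equality belong to $(L^2)$,
and
\[
 |B_T-c|=|c|+\int_0^T\operatorname{sign}(B_t-c)\,dB_t
 +\int_0^Tv'(t)\,\delta_c(B_t)\,dt .
\]
\end{theo}

\begin{proof}
Take $F(x)=|x-c|$ in Theorem \ref{rough}. Then $F'=\operatorname{sign}(\cdot-c)$
and $F''=2\delta_c$.
\end{proof}

\section{Conclusion}

The explicit form of mBm entered only in Theorem \ref{noise} and in \eqref{var}.
Proposition \ref{key} and Theorem \ref{dist} therefore hold, with the same proofs,
for any Gaussian process $I_1(g_t)$ such that $g_t\in L^2(\R)$, the curve
$t\mapsto g_t$ is $C^1$ in $\sS_{-1}$, and the variance $|g_t|_0^2$ is positive and
$C^1$ on $[a,b]$. From this point of view, the It\^o formula is the ordinary chain
rule along the curve $t\mapsto(v(t),g_t)$. The kernel contributes the Wick
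integral, and the variance contributes the second order term.

\end{document}
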